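\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Fading absorption and depth of propagation]{Fading absorption and the depth of propagation of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $-\Delta u+h(x)|u|^{q-1}u=0$, $q>1$, in a half space. When $h$ is comparable to $H(|x'|)$ we determine, up to constants depending on $N$ and $q$, how far boundary singularities propagate. The result covers every nondecreasing $H$ for all $q$, and every locally bounded $H$ when $(N-3)q\le N-1$. For nondecreasing $H$, the Dini condition of Marcus and Shishkov turns out to be the criterion for non-propagation exactly in the range $(N-3)q<N-1$. Outside this range it is not necessary, and the depth can be positive and finite. For an arbitrary bounded $h\ge0$ we give a metric condition which is necessary and sufficient for local a priori bounds to hold for all $q>1$.
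\end{abstract}
\maketitle

\section{Introduction}

Let $N\ge2$ and $q>1$. This paper is concerned with the equation
\begin{equation}\label{eq}
-\Delta u+h(x)|u|^{q-1}u=0
\end{equation}
in $\R^N_+=\{(x',x_N):x_N>0\}$, where $h\ge0$ is measurable and bounded on bounded sets. We write $r=|x'|$ and $z=x_N$.

Where $h$ is bounded away from zero, the estimates of Keller \cite{K} and Osserman \cite{O} control all solutions at once. This control may be lost if $h$ fades along a set reaching the boundary, such as the axis $F=\{r=0,\ z>0\}$. Let $v_k$ be the bounded solution with boundary value $k$ and put $V=\lim_{k\to\infty}v_k$. We call
$$d=\inf\{z_0\ge0:\ V\text{ is locally bounded in }\{z>z_0\}\}\in[0,\infty]$$
the \emph{depth of propagation}. A \emph{large solution} is a positive solution tending to infinity at every boundary point. By the Phragm\'en--Lindel\"of principle it dominates $V$, so it can exist only if $d=0$.

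Marcus and Shishkov \cite{MS} treated coefficients comparable to $H(r)=e^{-\mu(r)}$, where
\begin{equation}\label{MS1}
\omega(r)=r\mu(r)\text{ is continuous, positive and nondecreasing},\quad \mu(r)\uparrow\infty\text{ as }r\downarrow0 .
\end{equation}
They showed that singularities do not propagate under the Dini condition $\int_0^1\omega(r)r^{-1}dr<\infty$, that is,
\begin{equation}\label{Dini}
\int_0^1|\ln H(r)|\,dr<\infty .
\end{equation}
They proved the converse under the further assumptions
\begin{equation}\label{MS2}
\limsup_{j\to\infty}\frac{\mu(a^{1-j})}{\mu(a^{-j})}<1\ \text{ for some }a>1,\qquad \lim_{r\to0}\frac{\mu(r)}{|\ln r|}=\infty .
\end{equation}

One may expect \eqref{Dini} to be the criterion for every nondecreasing $H$. We show that this is true if $q<q_*$ and false if $q\ge q_*$, where
$$q_*=\frac{N-1}{N-3}\quad(N\ge4),\qquad q_*=\infty\quad(N=2,3),$$
and we find the criterion which holds in both cases. Put
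$$p=(N-3)_+,\qquad \theta=p(q-1)-1 ,$$
so that $\theta<1$ if and only if $q<q_*$. For a measurable function $H\ge0$ on $(0,\infty)$, bounded on bounded sets, define
\begin{gather}
\nu(a,s)=\Big|\int_a^sH(r)r^{-\theta}dr\Big|,\qquad J(a,\delta)=\int_{\{s>0,\ |s-a|<\delta\}}\ln^+\frac1{\nu(a,s)}\,ds,\notag\\
\Lambda=\Lambda(H,\theta)=\sup_{R>0}\ \lim_{\delta\to0}\ \sup_{0<a<R}J(a,\delta)\in[0,\infty].\label{Lambda}
\end{gather}
If $q<q_*$, omitting the weight $r^{-\theta}$ changes $\Lambda$ only by a bounded factor (Lemma \ref{L2.1}). The letters $c,C$ denote positive constants depending only on $N$ and $q$.

\begin{theorem}\label{T1}
Suppose that $h(x)\ge c_hH(r)$ for some $c_h>0$, and that either $H$ is nondecreasing or $q\le q_*$. Then the solutions of \eqref{eq} in $\R^N_+$ are uniformly bounded on each compact subset of $\{z>C\Lambda\}$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $h(x)\le C_hH(r)$ for some $C_h>0$. If $0<z_0<c\Lambda$, then $V$ is unbounded on a bounded subset of the hyperplane $\{z=z_0\}$.
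\end{theorem}

\begin{corollary}\label{C1}
Suppose that
\begin{equation}\label{sim}
c_hH(r)\le h(x)\le C_hH(r),
\end{equation}
and that either $H$ is nondecreasing or $q\le q_*$. Then
$$c\Lambda\le d\le C\Lambda ,$$
and \eqref{eq} has a large solution in $\R^N_+$ if and only if $\Lambda=0$.
\end{corollary}

In dimensions two and three, therefore, no structural assumption on $H$ remains.

The next theorem relates $\Lambda$ to the Dini condition and treats point singularities. Let $P(x)=z|x|^{-N}$, let $u_{0,k}$ be the largest solution with $0\le u\le kP$, and put $u_{0,\infty}=\lim u_{0,k}$. Up to normalization, $u_{0,k}$ is the solution with boundary data $k\delta_0$, whenever the latter exists.

\begin{theorem}\label{T3}
Let $H$ be positive and nondecreasing, and assume \eqref{sim}.

\textup{(i)} If \eqref{Dini} holds, then $\Lambda=0$. In particular $V$ and $u_{0,\infty}$ are solutions in $\R^N_+$.

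\textup{(ii)} Suppose that \eqref{Dini} fails and $H(r)=O(r^\alpha)$ as $r\to0$, where $\alpha\ge0$. If $\alpha>\theta-1$, then $V=\infty$ on $F$. If $\alpha>(N-1)q-N-1$, then $u_{0,\infty}=\infty$ on $F$. In particular, when $q<q_*$, $V=\infty$ on $F$ whenever \eqref{Dini} fails.

\textup{(iii)} Let $N\ge4$. There is a function $H$, satisfying \eqref{MS1} but not \eqref{Dini}, such that $d=0$ for every $q\ge q_*$. There is another such function for which $0<d<\infty$ for every $q\ge q_*$.
\end{theorem}

Part (ii) contains Theorem 1.2 of \cite{MS}, and part (iii) shows that \eqref{MS2} cannot simply be deleted from that theorem. The number $q_*$ is the Brezis--V\'eron removability exponent \cite{BV} in the $N-1$ variables $x'$. When $q\ge q_*$, a singularity carried by a very thin tube around $F$ may be unable to pass into a wider tube.

Finally we drop all symmetry. The question is local, so let $h$ be any measurable function on $\R^N$ with $0\le h\le1$. We say that \eqref{eq} has the \emph{Keller--Osserman property} in an open set $\Omega$ if, for every open $G\subset\Omega$, the solutions in $G$ are uniformly bounded on compact subsets of $G$.

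For $t\ge0$, let $\lambda_t(B)$ be the lowest Neumann eigenvalue of $-\Delta+e^th$ in the ball $B$. Fix a sufficiently small $\gamma=\gamma(N)\in(0,1)$ and put
\begin{equation}\label{sigma}
\sigma_t(x)=\min\big\{\rho\in\{1,\tfrac12,\tfrac14,\dots\}:\ \rho^2\lambda_t(B_\rho(x))\ge\gamma\big\},
\end{equation}
with $\sigma_t(x)=1$ if there is no such $\rho$. A \emph{$K$-curve} is a Lipschitz curve $\xi:[T,\infty)\to\R^N$ with $|\dot\xi(t)|\le K\sigma_t(\xi(t))$ a.e. We call $h$ \emph{$K$-confining} in $\Omega$ if, for every compact $E\subset\Omega$,
$$\sup\{|\xi(t)-\xi(T)|:\ \xi\text{ is a $K$-curve},\ \xi(T)\in E,\ t\ge T\}\to0\quad\text{as }T\to\infty .$$

\begin{theorem}\label{T4}
There are positive constants $c_N,C_N$, depending only on $N$, such that:

\textup{(i)} If $h$ is $K$-confining in $\Omega$ for $K=C_Nq/(q-1)$, then \eqref{eq} has the Keller--Osserman property in $\Omega$.

\textup{(ii)} If $h$ is not $K$-confining in $\Omega$, then this property fails for $1<q\le1+c_N/(K+1)$.

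Hence the property holds for all $q>1$ if and only if $h$ is $K$-confining for all $K>0$.
\end{theorem}

Two cases are left without an exact criterion for a fixed $q$. For general $h$, Theorem \ref{T4} leaves a gap between the two values of $K$. (By Theorem \ref{T3}, an exact criterion would have to involve $q$.) For $q>q_*$ and non-monotone $H$, our proofs give
$$c\Lambda(H,\theta)\le d\le C\Lambda(\min\{H,r^{\theta-1}\},\theta),$$
and we do not claim that the two sides are comparable.

The closest earlier work is \cite{MS}, together with its erratum. Absorption fading at the boundary was studied in \cite{SV1,Sh}; the necessity result of \cite{Sh} also assumes a ratio condition as in \eqref{MS2}. Parabolic versions appear in \cite{MS2,SV2}. The idea of passing a lower bound from thinner to wider cylinders, used in Section 3, comes from \cite{MS}. In Section 2 the energy method of \cite{MS} is replaced by a chain argument modelled on Domar's theorem on subharmonic minorants \cite{D}.

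The function $\sigma_t$ is a variant of the Fefferman--Phong critical radius \cite{F}. For reverse H\"older potentials, Shen \cite{S} proved two-sided exponential estimates in the associated Agmon metric; see \cite{P,Do} for related developments. Neumann eigenvalues on small balls are used in spectral criteria in \cite{KS}. In Section 5 we use Agmon's weights \cite{A}, Moser's logarithmic estimate \cite{M}, and a device of Wannebo \cite{W} for Hardy inequalities.

\section{Proof of Theorem \ref{T1}}

Sub- and supersolutions are continuous and belong to $H^1_{loc}$. If $u$ is a solution, then $|u|$ is a subsolution. Multiplying $u$ by a constant, we may assume that $c_h=1$. Constants written $c_R,C_R$ may also depend on $R$ and $H$.

\subsection{Part 1} We begin with two properties of $\Lambda$.

\begin{lemma}\label{L2.1}
\textup{(i)} If $\theta_1,\theta_2<1$, then $\Lambda(H,\theta_2)\le C(\theta_1,\theta_2)\Lambda(H,\theta_1)$.

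\textup{(ii)} If $\theta>1$, $H$ is nondecreasing and $H_1=\min\{H,r^{\theta-1}\}$, then $\Lambda(H_1,\theta)\le C\Lambda(H,\theta)$.
\end{lemma}

\begin{proof}
(i) Let $\nu_i$ correspond to $\theta_i$, and let $a,s<R+1$. Splitting the integral at $r=\ve\in(0,1]$ gives
$$\nu_1(a,s)\le C_R\big(\ve^{1-\theta_1}+\ve^{-|\theta_1-\theta_2|}\nu_2(a,s)\big).$$
If $\nu_2\le1$, optimization in $\ve$ yields $\nu_1\le C_R\nu_2^{\beta}$ with $\beta=\beta(\theta_1,\theta_2)>0$. Thus $\beta\ln^+(1/\nu_2)\le\ln^+(1/\nu_1)+C_R$. Integrate and let $\delta\to0$.

(ii) Let $\nu_1$ correspond to $H_1$, and split the range of $s$ into three parts.

For $a/2\le s\le2a$ we have $\nu_1(a,s)\ge c_Ra^{\theta-1}\nu(a,s)$. The resulting error in $J$ is at most $C_R\min\{a,\delta\}(1+\ln^+(1/a))$, which tends to zero with $\delta$, uniformly in $a$.

For $s<a/2$ we have $\nu_1(a,s)\ge\nu_1(a,s+a/2)$. So this part contributes no more than the first.

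For $s>2a$ we have $\nu_1(a,s)\ge\min\{\nu(a,s/2),c\}$. Indeed, either $H_1=H$ on $(a,s/2)$, or $H(r_0)>r_0^{\theta-1}$ at some point $r_0$ of this interval, and then $H_1\ge r_0^{\theta-1}$ on $(r_0,2r_0)$. So this part contributes at most $2J(a,\delta)+C\delta$.
\end{proof}

Fix $R>0$. Replacing $H$ by $H_1$ if $\theta>1$, we may assume from now on that
\begin{equation}\label{dens}
H(r)r^{-\theta}\le C_R/r\qquad(0<r<R+2).
\end{equation}
We may also assume that $\Lambda<\infty$. Then $\nu(a,s)>0$ for $a\ne s$, and $|s-a|\to0$ as $\nu(a,s)\to0$, uniformly for $a<R+1$.

\subsection{Part 2} Put $b=N-2-2p$, so that $b\le1$. For $\Phi=\Phi(r,z)$,
$$\Delta(r^{-p}\Phi)=r^{-p}\cL\Phi,\qquad \cL=\partial_r^2+\frac br\partial_r+\partial_z^2 .$$
Hence $r^{-p}\Phi$ is a supersolution in $\{r>0\}$ if $\Phi\ge0$ and $\cL\Phi\le Hr^{-\theta-1}\Phi^q$.

\begin{lemma}\label{L2.2}
Let $M$ be large, depending on $N,q,R,H$. Let $0<r_0<R+1$ and put
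\begin{gather*}
\eta=M^{-(q-1)/4},\qquad M'=M^{(q+3)/4},\\
I=\{s>0:\nu(r_0,s)<\eta\}=(r_-,r_+),\qquad Z=|I|\ln(8M').
\end{gather*}
Let $u\ge0$ be a subsolution in a neighborhood of $Q=\{r_-\le r\le r_+,\ |z-z_0|\le Z\}$. If $r^pu>2M$ at a point with coordinates $(r_0,z_0)$, then $r^pu>2M'$ at some point of $Q$ with $r\in I$.
\end{lemma}

\begin{proof}
Suppose, to the contrary, that $r^pu\le2M'$ in $Q$. Define
$$\varphi(r)=1+M^{q-1}\int_{r_0}^r\Big(\frac1\tau\int_\tau^r(\tau/\rho)^b\,d\rho\Big)H(\tau)\tau^{-\theta}d\tau ,$$
except that $\varphi=1$ on $[0,r_0]$ if $r_-=0$. Then $\varphi\ge1$, $\varphi(r_0)=1$, $\varphi'(r_0)=0$ and $\cL\varphi\le M^{q-1}Hr^{-\theta-1}$.

By \eqref{dens}, for $\tau,r\in\bar I\setminus\{0\}$ the expression in parentheses has absolute value at least
$$c\min\{1,|\ln(r/\tau)|\}\ge c_R\,\nu(\tau,r).$$
Since $\nu(r_0,r_+)=\eta$, it follows for large $M$ that
$$M\varphi(r_+)\ge\tfrac12c_RM^q\eta^2=\tfrac12c_RM^{(q+1)/2}\ge2M'.$$
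The same bound holds at $r_-$ if $r_->0$.

Let $\ell=|I|$. Put $\chi=2-(r-r_-)^2/\ell^2$ if $b\ge0$, and $\chi=2-(r_+-r)^2/\ell^2$ if $b<0$. Then $1\le\chi\le2$ and $b\chi'\le0$ on $I$, so $\cL\chi\le-\chi/\ell^2$. The function
$$\Phi=M\varphi(r)+2M'\chi(r)\frac{\cosh((z-z_0)/\ell)}{\cosh(Z/\ell)}$$
therefore satisfies $\cL\Phi\le M^qHr^{-\theta-1}\le Hr^{-\theta-1}\Phi^q$. Moreover $r^{-p}\Phi\ge u$ on $\partial Q$.

If $r_-=0$, the axis causes no difficulty: $r^{-p}\Phi$ is smooth there when $N\le3$, and tends to infinity there when $N\ge4$. By comparison, $r^pu\le\Phi$ in $Q$. But $\Phi(r_0,z_0)\le M+1\le 2M$, a contradiction.
\end{proof}

\subsection{Part 3} We now iterate the lemma.

\begin{proposition}\label{P2.1}
For $0<\ve<1$ there is $M_0=M_0(N,q,R,H,\ve)$ with the following property. If $u\ge0$ is a subsolution in a neighborhood of
$$\mathcal C=\{r\le R+\ve,\ |z-z_0|\le C(\Lambda+\ve)\},$$
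then $u(x',z_0)\le2M_0r^{-p}$ for $0<r<R$.
\end{proposition}

\begin{proof}
Choose $\delta\le\ve$ such that $J(a,\delta)\le\Lambda+\ve$ for all $a<R+1$. Put $M_{j+1}=M_j^{(q+3)/4}$ and $\eta_j=M_j^{-(q-1)/4}$. Take $M_0$ so large that Lemma \ref{L2.2} applies, $\eta_0\le1/9$, $\eta_{j+1}\le\eta_j/2$, and
$$a<R+1,\quad\nu(a,s)\le3\eta_0\quad\Longrightarrow\quad|s-a|<\delta .$$

Suppose that $r^pu>2M_0$ at a point with coordinates $(r_0,z_0)$, where $0<r_0<R$. Assume that successive applications of Lemma \ref{L2.2} have produced points with coordinates $(r_j,z_j)$, $j\le n$, at which $r^pu>2M_j$. Denote the corresponding objects by $I_j,Z_j,Q_j$.

Since $\nu(r_j,r_{j+1})<\eta_j$, every $s\in I_n$ satisfies $\nu(r_0,s)<3\eta_0$, and hence $s<R+\ve$. With $a=r_n$ we also have
$$I_j\subset\{s:\nu(a,s)<3\eta_j\}\qquad(j\le n).$$
The numbers $\ln M_j$ grow geometrically and are comparable to $\ln(1/(3\eta_j))$. Therefore
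$$\sum_{j\le n}Z_j\le\int_{\{s>0,\ |s-a|<\delta\}}\ \sum_{j:\,3\eta_j>\nu(a,s)}\ln(8M_{j+1})\,ds\le CJ(a,\delta)\le C(\Lambda+\ve).$$
Thus $Q_n\subset\mathcal C$, and the lemma yields one more point. The process never stops, which is impossible because $u$ is bounded on $\mathcal C$.
\end{proof}

\noindent\emph{Completion of the proof of Theorem \ref{T1}.} Every solution satisfies $|u|\le2M_0r^{-p}$ in $\{0<r<R,\ z>C(\Lambda+\ve)\}$. The function $|u|$ is subharmonic and $r^{-p}$ is locally integrable. The mean value inequality now gives the required bound. \qed

\section{Proof of Theorem \ref{T2}}

We may assume that $C_h=1$. Then nonnegative solutions of \eqref{eq} are supersolutions of
\begin{equation}\label{eqH}
-\Delta v+H(r)v^q=0 .
\end{equation}
Put $\bar p=N-3$ if $N\ge4$, and $\bar p=\min\{1,1/(q-1)\}$ if $N\le3$. Let $\bar\theta=\bar p(q-1)-1$, and let $\bar\nu,\bar J,\bar\Lambda$ be defined with $\bar\theta$ in place of $\theta$. Either $\bar\theta=\theta$, or both are at most $0$. By Lemma \ref{L2.1}, $\bar\Lambda\ge c\Lambda$.

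Let $\kappa=2\bar p-N+3>0$. For $\Phi\ge0$,
$$\Delta(r^{-\bar p}\Phi)\ge r^{-\bar p}\bar\cL\Phi,\qquad\bar\cL=\partial_r^2+\frac{1-\kappa}r\partial_r+\partial_z^2 .$$
So $r^{-\bar p}\Phi$ is a subsolution of \eqref{eqH} if $\bar\cL\Phi\ge Hr^{-\bar\theta-1}\Phi^q$.

\subsection{Passing to a wider channel}
Fix $a\ge0$ and a sign $\pm$. All widths $s$ below are positive, and they satisfy $s\le a/2$ if the sign is minus.

\begin{lemma}\label{L3.1}
There are positive constants $\ve_0,c_0,B$ and $L\ge1$, depending on $N,q$, with the following property. Suppose that
$$A^{q-1}\bar\nu(a,a\pm s)\le\ve_0,\qquad 0<y_1\le\tfrac12,\qquad z^+-z^-\ge2Ls.$$
Let $v\ge0$ be a supersolution of \eqref{eqH} in $\{z>z^-\}$ such that $v\ge Ar^{-\bar p}$ on $\{r=a\pm y_1s,\ z^-< z\le z^+\}$. Then
$$v\ge c_0Ar^{-\bar p}\exp\Big(-\frac Bs(z-z^++Ls)_+\Big)\quad\text{on }\{r=a\pm\tfrac58s,\ z\ge z^-+Ls\}.$$
\end{lemma}

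The point is that $c_0$ does not depend on $y_1$.

\begin{proof}
Write $r=a\pm ys$ with $0\le y\le1$, and let $I$ be the range of $r$. Put
$$W=\ve_0s^{-2}+A^{q-1}Hr^{-\bar\theta-1}.$$
Since $|r-a|\le r$ on $I$, we have $\int_I|r-a|W\,dr\le2\ve_0$.

Let $Y(r)=r^\kappa/\kappa$. Let $\psi_0$ be the affine function of $Y$ which equals $1$ at $y=0$ and $0$ at $y=1$. The Dirichlet Green function of $-d^2/dY^2$ on $I$ satisfies $G(r,\tau)\le\psi_0(r)|Y(\tau)-Y(a)|$. Also $|Y(\tau)-Y(a)|\tau^{1-\kappa}\le C|\tau-a|$ on $I$. Hence, for small $\ve_0$, the function
$$\psi(r)=\psi_0(r)-\int_IG(r,\tau)W(\tau)\tau^{1-\kappa}d\tau$$
satisfies $\psi_0/2\le\psi\le\psi_0\le1$ and $\bar\cL\psi=W$.

For $\frac12\le y\le\frac34$ we have $r\ge s/2$ and $\psi\ge c$. In this range we also have $|\psi'|\le C/s$, because $\psi$ is convex in $Y$ and takes values in $[0,1]$.

Let $L=\pi/(2\sqrt{\ve_0})$ and $\zeta\in[z^-+Ls,z^+-Ls]$. The function
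$$Ar^{-\bar p}\psi(r)\cos\big(\sqrt{\ve_0}(z-\zeta)/s\big)$$
is a subsolution in $\{y_1<y<1,\ |z-\zeta|<Ls\}$. It is at most $v$ for $y=y_1$ and vanishes on the rest of the boundary. Consequently
\begin{equation}\label{transfer}
v\ge Ar^{-\bar p}\psi\quad\text{on }\{\tfrac12\le y\le1,\ z=\zeta\}.
\end{equation}

Next let $g=1-64(y-\frac58)^2$, $\chi=g^2$ and $E=e^{-B(z-\zeta)/s}$. For $\frac12<y<\frac34$,
$$\bar\cL(\psi\chi E)=W\chi E+\psi E\Big[\chi_{rr}+\Big(\frac{2\psi'}\psi+\frac{1-\kappa}r\Big)\chi_r+\frac{B^2}{s^2}\chi\Big].$$
The bracket is at least $s^{-2}(512-Cg+B^2g^2)$, which is nonnegative for large $B$. Thus $Ar^{-\bar p}\psi\chi E$ is a subsolution in $\{\frac12<y<\frac34,\ z>\zeta\}$. It vanishes on the lateral boundary and at infinity, so by \eqref{transfer} it lies below $v$. Put $y=\frac58$ and $\zeta=\min\{z,z^+-Ls\}$.
\end{proof}

\subsection{Iteration}
Put $t_*=\max\{4\ln(1/c_0),16LB\}$ and $c_1=1/(8B)$. Call a sequence $(s_i,t_i)_{i\ge1}$ \emph{admissible} if
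$$s_{i+1}\le s_i/2,\qquad t_{i+1}\ge2t_i,\qquad t_1\ge t_*,\qquad e^{(q-1)t_i}\bar\nu(a,a\pm s_i)\le\ve_0 .$$

\begin{proposition}\label{P3.1}
Let $(s_i,t_i)_{i\le n}$ be admissible and let $v\ge0$ be a supersolution of \eqref{eqH} in $\{z>z^-\}$. Suppose that $v\ge e^{t_n}r^{-\bar p}$ on $\{r=a\pm s_n/2,\ z^-<z\le z^+\}$, and that
\begin{equation}\label{room}
z^+-z^-+c_1\sum_{i<l\le n}s_lt_l\ge2Ls_i\qquad(1\le i\le n).
\end{equation}
Then $v\ge e^{t_1/2}r^{-\bar p}$ on
$$\Big\{r=a\pm\tfrac58s_1,\quad z^-+2Ls_1\le z\le z^++c_1\sum_{i\le n}s_it_i\Big\}.$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{L3.1} with $s=s_i$ and $A=e^{t_i}$, for $i=n,n-1,\dots,1$. Step $i$ gives $v\ge e^{t_i/2}r^{-\bar p}$ at $r=a\pm\frac58s_i$, on a new interval of values of $z$. The lower end of the interval has moved up by $Ls_i$, and the upper end by $s_it_i/(4B)-Ls_i$.

So the upper end and the length both increase by at least $c_1s_it_i$. By \eqref{room} the interval is long enough for the next step. The other hypotheses of that step hold because $t_i/2\ge t_{i-1}$ and $\frac58s_i\le\frac12s_{i-1}$.
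\end{proof}

Admissible sequences will be obtained by the following \emph{selection}. Let $\rho_j=2^{-j}\rho_0$, and let $\tau_j>0$ be nondecreasing for $j\ge j_1$. Let $j_{i+1}$ be the first index, if there is one, with $\tau_{j_{i+1}}\ge2\tau_{j_i}$. Summing separately between consecutive selected indices, we get
\begin{equation}\label{select}
\sum_{j\ge j_1}\rho_j\tau_j\le4\sum_i\rho_{j_i}\tau_{j_i}.
\end{equation}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}
Let $0<\Lambda'<\bar\Lambda$. There is $R$ such that, for every $\delta\in(0,1)$, some $a<R$ satisfies $\bar J(a,\delta)>\Lambda'$. The part of this integral over $s<a/2$ is at most the part over $a/2<s<a$. Hence, for one of the signs and some $\rho_0\le\delta$ (with $\rho_0\le a/2$ if the sign is minus),
$$\frac{\Lambda'}3<\int_0^{\rho_0}\ln^+\frac1{\bar\nu(a,a\pm y)}\,dy\le\sum_{j\ge1}\rho_j\ln^+\frac1{\bar\nu(a,a\pm\rho_j)} .$$
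Put
$$\tau_j=\min\Big\{T,\ \frac1{q-1}\ln\frac{\ve_0}{\bar\nu(a,a\pm\rho_j)}\Big\},\qquad T\ge\delta^{-1/2}.$$
The indices with $\tau_j<\delta^{-1/2}$ contribute $O(\sqrt\delta)$ to the last sum, and we discard them. If $\delta$ is small and $T$ is large, the selection produces a finite admissible sequence $(s_i,t_i)=(\rho_{j_i},\tau_{j_i})$ with
$$t_1\ge\delta^{-1/2},\qquad\sum s_it_i\ge c\Lambda'.$$

Extend $v_k$ by $k$ to $\{z\le0\}$. Since $v_k\le k$, the extension is a supersolution of \eqref{eqH} in $\R^N$. For large $k$, Proposition \ref{P3.1} applies with $z^+=0$ and $z^-=-2Ls_1$. Thus, at every height $z\in(0,c\Lambda')$, there is a point with $r\le R+1$ at which
$$V\ge(R+1)^{-\bar p}\exp(\tfrac12\delta^{-1/2}).$$
Letting $\delta\to0$ proves Theorem \ref{T2}.

Theorems \ref{T1} and \ref{T2} give $c\Lambda\le d\le C\Lambda$. If $\Lambda=0$, then $V$ is a solution by elliptic estimates, and it is large because $V\ge v_k$ for all $k$. If $\Lambda>0$, then $d>0$ and there is no large solution. \qed

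\section{Proof of Theorem \ref{T3}}

\subsection{Proof of (i)}
Since $H$ is nondecreasing and $\theta\ge-1$,
$$\nu(a,s)\ge c_R|s-a|^2H\big(\tfrac{a+s}2\big)\qquad(a<R,\ |s-a|<1).$$
Hence, for every interval $I$ with $a\in I\subset(a-\delta,a+\delta)\cap(0,\infty)$,
\begin{equation}\label{mid}
\int_I\ln^+\frac1{\nu(a,s)}\,ds\le2\int_I\ln^+\frac1{H}\,dr+o(1)\qquad(\delta\to0),
\end{equation}
uniformly for $a<R$. Under \eqref{Dini} the right-hand side tends to zero uniformly, so $\Lambda=0$. The remaining assertion follows from Theorem \ref{T1}. \qed

\subsection{Proof of (ii)}
We use Section 3 with $C_h=1$, $a=0$ and the plus sign. Put $\alpha_0=(N-1)(q-1)-2$. Note that $\alpha_0\ge\bar\theta-1$, and that either hypothesis on $\alpha$ implies $\alpha>\bar\theta-1$. Choose $\tau\in(0,1)$ such that $\alpha(1-\tau)>\bar\theta-1$ and, for the second assertion, $\alpha(1-\tau)>\alpha_0$. In this subsection constants may depend on $H$, $\alpha$ and $\tau$. For $r\le\rho\le1$,
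\begin{equation}\label{margin}
H(r)\le CH(\rho)^\tau r^{\alpha(1-\tau)},\qquad\text{and hence}\qquad\bar\nu(0,\rho)\le CH(\rho)^\tau .
\end{equation}

Let $\rho_j=2^{-j}$ and $\tau_j=\frac\tau{q-1}\ln\frac1{H(\rho_j)}-C_*$, where $C_*$ is large. Since \eqref{Dini} fails, $\tau_j\uparrow\infty$ and $\sum\rho_j\tau_j=\infty$. Apply the selection, starting from an arbitrarily large $j_1$, and put
$$s_i=\rho_{j_i}/(8L),\qquad t_i=\tau_{j_i}.$$
By \eqref{margin} and \eqref{select}, this infinite sequence is admissible and $\sum s_it_i=\infty$.

\smallskip\noindent\emph{Step 1: reaching the axis.} Put $r_1=\frac58s_1$ and $m=e^{t_1/2}r_1^{-\bar p}$. We claim that a supersolution $v\ge0$ with $v\ge m$ on $\{r=r_1,\ |z-z_0|\le2r_1\}$ satisfies $v(0,z_0)\ge m/2$.

By monotonicity, $\bar\nu(0,s_1)\ge cH(r_1)r_1^{1-\bar\theta}$. Therefore
$$H(r_1)m^{q-1}r_1^2\le Ce^{-(q-1)t_1/2}\le\tfrac12$$
if $j_1$ is large. It follows that the positive part of
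$$m\Big(\frac12+\frac{r^2}{2r_1^2}-\frac{(z-z_0)^2}{4r_1^2}\Big)$$
is a subsolution in $\{r<r_1,\ |z-z_0|<2r_1\}$. It lies below $v$ on the boundary, which proves the claim.

Apply Proposition \ref{P3.1} to $v_k$ as in Section 3.3, and let $k\to\infty$ and then $n\to\infty$. We obtain $V(0,z)\ge m/2$ for all $z>2r_1$. As $j_1\to\infty$ we have $m\to\infty$ and $r_1\to0$. Thus $V=\infty$ on $F$.

\smallskip\noindent\emph{Step 2: the point source.} Choose $\beta\in(0,1)$ with $\alpha_0+\beta\le\alpha(1-\tau)$. We have
$$\Delta\big[P\,(1-(|x|/\rho)^\beta)\big]=\beta(N-\beta)\rho^{-\beta}|x|^{\beta-2}P,\qquad P^{q-1}\le|x|^{-\alpha_0-2}.$$
By \eqref{margin}, $kP(1-(|x|/\rho)^\beta)_+$ is therefore a subsolution in $\R^N_+$ when $\rho\le1$ and $k\le cH(\rho)^{-\tau/(q-1)}$. It then lies below $u_{0,k}$.

Take $\rho=8Ls_n$ and the largest such $k$, and recall that $\bar p\le N-1$. If $C_*$ is large enough, independently of $n$, we get
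$$u_{0,k}\ge e^{t_n}r^{-\bar p}\quad\text{on }\{r=s_n/2,\ Ls_n\le z\le3Ls_n\}.$$

With $z^-=Ls_n$ and $z^+=3Ls_n$, condition \eqref{room} holds for $i=n$. To secure it for $i<n$, consider
$$S_i=c_1\sum_{l\le i}s_lt_l-2L\sum_{l<i}s_l .$$
Since $S_i\to\infty$, there are infinitely many $n$ with $S_n=\max_{i\le n}S_i$. For these $n$, \eqref{room} holds for all $i$. Proposition \ref{P3.1} and Step 1 give $u_{0,\infty}(0,z)\ge m/2$ for all $z>(3L+2)s_1$. Let $j_1\to\infty$. \qed

\subsection{Proof of (iii)}
Let $d_k=1/k$ in the first example and $d_k=1$ in the second. Starting from $b_1=\ve_1=1$, define
$$a_k=b_ke^{-d_k/\ve_k},\quad T_k=\frac{\ve_k}{a_k},\quad b_{k+1}=a_k\exp(-3e^{T_k}),\quad\ve_{k+1}=T_kb_{k+1}.$$
Put $H=e^{-\mu}$, where
$$\mu(r)=\ve_k/r\ \text{ on }[a_k,b_k],\qquad\mu(r)=T_k\ \text{ on }[b_{k+1},a_k],\qquad\mu(r)=1/r\ \text{ for }r\ge1 .$$
We have $\ve_{k+1}\le e^{-3}\ve_k$ and $T_k=T_{k-1}e^{d_k/\ve_k}\to\infty$. Thus \eqref{MS1} holds. (To make $\mu$ strictly decreasing, add $1/(1+r)$; this changes $H$ by a bounded factor.) Moreover
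$$\int_{a_k}^{b_k}\mu\,dr=d_k,\qquad\int_{b_{k+1}}^{a_k}\mu\,dr\le\ve_k ,$$
so \eqref{Dini} fails.

Let $q\ge q_*$, that is, $\theta\ge1$. Then
$$\nu(b_{k+1},a_k)\ge e^{-T_k}\ln(a_k/b_{k+1})=3 .$$
Consequently the interval $\{s:\nu(a,s)<1\}$ contains none of the intervals $[b_{k+1},a_k]$. It therefore meets at most two of them, and at most one interval $[a_k,b_k]$. Values of $a$ bounded away from zero contribute nothing to \eqref{Lambda}. So \eqref{mid} gives $\Lambda\le2\limsup d_k$. In the first example $\Lambda=0$.

In the second example $\Lambda\le2$. For $a_k<s<b_k$ we have $\nu(a_k,s)\le H(s)a_k^{-\theta}$. Hence
$$J(a_k,b_k)\ge1-\theta b_k\ln\frac1{a_k}=1-\theta\Big(b_k\ln\frac1{b_k}+\frac1{T_{k-1}}\Big)\longrightarrow1 ,$$
and $\Lambda\ge1$. Corollary \ref{C1} completes the proof. \qed

\section{Proof of Theorem \ref{T4}}

In this section $c,C$ depend only on $N$. For fixed $t$ we write
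$$W=e^th,\qquad\sigma=\sigma_t,\qquad\cE(w)=|\nabla w|^2+Ww^2.$$
A ball $B$ of radius $\rho$ is \emph{opaque} if $\rho^2\lambda_t(B)\ge\gamma$, and \emph{clear} otherwise. A \emph{dyadic} number is one of $1,\frac12,\frac14,\dots$.

The map $(t,x)\mapsto\lambda_t(B_\rho(x))$ is an infimum of continuous functions, so $\sigma_t(x)$ is Borel. It is nonincreasing in $t$. Since $\lambda_t\le e^t$,
\begin{equation}\label{sigmalow}
\sqrt\gamma\,e^{-t/2}\le\sigma_t\le1 .
\end{equation}
Let $d_t(x,y)$ be the infimum of $\int ds/\sigma_t$ over rectifiable paths from $x$ to $y$. Finally, put $t_j=2^j$.

\subsection{A Hardy inequality}

\begin{lemma}\label{L5.1}
If $w\in H^1(\R^N)$ is supported in a ball of radius $1$, then
$$\int w^2\sigma^{-2}\le C_0\int\cE(w),\qquad C_0=C_0(N).$$
\end{lemma}

\begin{proof}
Let $B_\rho(y)$ be opaque and put $\eta_y=(1-|x-y|/(2\rho))_+$. We first show that
\begin{equation}\label{local}
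\rho^{-2}\int_{B_{2\rho}(y)}w^2\le C\int\eta_y\,\cE(w).
\end{equation}
For the integral over $B_\rho(y)$ this follows from opacity. For $\rho<s<2\rho$ and a unit vector $\vartheta$,
$$|w(y+s\vartheta)-w(y+\tfrac s2\vartheta)|^2\le\rho\int_{s/2}^s|\nabla w(y+\tau\vartheta)|^2d\tau .$$
Integration in $s$ produces a weight at most $2\rho-\tau=2\rho\eta_y$. Integration in $\vartheta$ then gives \eqref{local}.

Let $F_k$, $k\ge0$, be the set of centers of opaque balls of radius $2^{-k}$. It is empty for large $k$. Let $\eta_k$ be the sum of the functions $\eta_y$ over a maximal $2^{-k}$-separated subset of $F_k$, and put $E_k=\{\eta_k>0\}$. Then
$$F_k\subset E_k,\qquad0\le\eta_k\le C,\qquad|\nabla\eta_k|\le C2^k\mathbf 1_{E_k}.$$
For $0<\ve<1$ define
$$\omega_k=\exp\Big(\ve\sum_{l\le k}\eta_l\Big),\qquad\omega_{-1}=1,\qquad\omega=\lim\omega_k,\qquad m=\max_k2^k\mathbf 1_{E_k}.$$

The function $\omega_k$ varies by a bounded factor on balls of radius $2^{1-k}$. So \eqref{local} yields
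$$4^k\int_{E_k}\omega_kw^2\le C\int\omega_k\eta_k\cE(w)\le\frac C\ve\int(\omega_k-\omega_{k-1})\cE(w).$$
Sum over $k$. Since $\omega_k=\omega$ at points where $m=2^k$, we obtain
$$\int m^2\omega w^2\le\frac C\ve\int\omega\,\cE(w).$$
Now replace $w$ by $\omega^{-1/2}w$ and use $|\nabla\ln\omega|\le C\ve m$. This gives
$$\int m^2w^2\le\frac C\ve\int\cE(w)+C\ve\int m^2w^2 .$$
For small $\ve$ the last term is absorbed. Since $1/\sigma\le\max\{1,m\}$, Poincar\'e's inequality finishes the proof.
\end{proof}

\subsection{Proof of (i)}
Let $\overline B_{3\ve}(x_*)\subset G\subset\Omega$ with $3\ve\le1$, and let $u\ge0$ be a subsolution in $G$. Choose $j_0$ large, independently of $u$, so that $K$-curves starting in $B_\ve(x_*)$ at time $t_{j_0-1}$ stay in $B_{2\ve}(x_*)$. Define
$$A_{j_0}=B_\ve(x_*),\qquad A_{j+1}=\{x:\ d_{t_j}(x,A_j)<Kt_j/2\}.$$
A path with $\int ds/\sigma_{t_j}<Kt_j/2$ can be traversed at speed $K\sigma_{t_j}$ within the time interval $[t_{j-1},t_j]$, during which $\sigma_{t_j}\le\sigma_t$. So every point of $A_{j+1}$ is reached by one of the above $K$-curves. Hence all the sets $A_j$ lie in $B_{2\ve}(x_*)$.

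Fix $j\ge j_0$. Put $t=t_j$, $M_j=e^{t_j/(q-1)}$ and $w=(u-M_j)_+$. Then $\Delta w\ge Ww$. The function $D=d_t(\cdot,A_j)$ is Lipschitz and $|\nabla D|\le1/\sigma$ a.e. Let
$$\beta^2=\frac1{4C_0},\qquad\phi=\big(e^{-\beta D}-e^{-\beta Kt/2}\big)_+ .$$
Testing with $w\phi^2$ and using Lemma \ref{L5.1}, we get
$$\int\frac{w^2\phi^2}{\sigma^2}\le C_0\int\cE(w\phi)\le C_0\int w^2|\nabla\phi|^2\le\frac12\int\frac{w^2\phi^2}{\sigma^2}+\frac12e^{-\beta Kt}\int_{A_{j+1}}\frac{w^2}{\sigma^2}.$$
On $A_j$ we have $\phi\ge\frac12$ if $j_0$ is large. Put $y_j=\|u\|_{L^2(A_j)}/M_j$. By \eqref{sigmalow},
$$y_j\le|B_1|^{1/2}+2\gamma^{-1/2}\exp\Big(t_j\Big(\frac12+\frac1{q-1}-\frac{\beta K}2\Big)\Big)\,y_{j+1}.$$

Take $C_N=2/\beta$. Then the coefficient of $y_{j+1}$ is at most $2\gamma^{-1/2}e^{-t_j/2}$, which is at most $\frac12$ for large $j_0$. Since $u$ is bounded in $B_{2\ve}(x_*)$, the sequence $y_j$ is bounded. Therefore $y_{j_0}\le2|B_1|^{1/2}$. As $u$ is subharmonic, it is bounded in $B_{\ve/2}(x_*)$ by a constant independent of $u$. \qed

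\subsection{A Harnack inequality}
In this subsection $v>0$ is a supersolution of $-\Delta v+Wv=0$ in $\R^N$. We denote by $\mathfrak m(x,\rho)$ the median of $\ln v$ on $B_{\rho/2}(x)$.

\begin{lemma}\label{L5.2}
Let $\gamma=\gamma(N)$ be small enough, and let $B_\rho(x)$ and $B_{\rho'}(y)$ be clear. Suppose that either $\rho'=\rho$ and $|x-y|\le\rho/4$, or $\rho'=\rho/2$ and $x=y$. Then $|\mathfrak m(x,\rho)-\mathfrak m(y,\rho')|\le C$.
\end{lemma}

\begin{proof}
Put $B=B_\rho(x)$ and $B'=B_{\rho/2}(x)$. Constants in this proof do not depend on $\gamma$.

There is $\psi_0\ge0$ with $\int_B\psi_0^2=|B|$ and $\int_B\cE(\psi_0)\le\gamma\rho^{-2}|B|$. By Poincar\'e's inequality, the function $\psi=\min\{2\psi_0,1\}$ satisfies
$$|\{\psi<1\}|\le C\gamma|B|,\qquad\int_B\cE(\psi)\le4\gamma\rho^{-2}|B| .$$
Let $\eta$ be a standard cutoff for $B'$ in $B$. Testing the inequality for $v$ with $\eta^2\psi^2/v$ gives
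$$\int_{B'}\psi^2|\nabla\ln v|^2\le4\int_B\cE(\eta\psi)\le C\rho^{-2}|B| .$$

For $S>0$ let $\zeta_\pm=\min\{1,(\ln v-\mathfrak m(x,\rho))_\pm/S\}$. Each function $\psi\zeta_\pm$ vanishes on at least half of $B'$. Hence
$$\int_{B'}(\psi\zeta_\pm)^2\le C\rho^2\int_{B'}|\nabla(\psi\zeta_\pm)|^2\le C(S^{-2}+\gamma)|B| .$$
So for $S$ large and $\gamma$ small, depending on $N$, we have $|\ln v-\mathfrak m(x,\rho)|\le S$ on $B'$ outside a set of measure at most $2^{-N-2}|B'|$.

The same holds on $B_{\rho'/2}(y)$. The intersection of the two balls has measure at least $2^{-N}|B'|$, so it contains a point outside both exceptional sets. Thus the medians differ by at most $2S$.
\end{proof}

The function $\sigma$ need not vary slowly, so some care is needed in chaining this estimate along a path.

\begin{lemma}\label{L5.3}
Let $k_0,\dots,k_n$ be nonnegative integers with maximum $k^*$. Consider the graph with vertices $(i,k)$, $0\le k\le k_i$. Join $(i,k)$ to $(i,k-1)$, and join $(i,k)$ to $(i',k)$ if $|i-i'|\le2^k$. Then
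$$\operatorname{dist}\big((0,0),(n,0)\big)\le4k^*+1+18\sum_i2^{-k_i}.$$
\end{lemma}

\begin{proof}
Put
$$X_k(i,i')=16\sum_{j=1}^k2^{-j}\,\#\{l:\ i<l<i',\ k_l<j\},$$
and note that $X_k(i,i')\le16\sum_{i<l<i'}2^{-k_l}$. We claim that, if $i\le i'$ and $k_i,k_{i'}\ge k$, then
\begin{equation}\label{graph}
\operatorname{dist}\big((i,k),(i',k)\big)\le1+2^{1-k}(i'-i)+X_k(i,i').
\end{equation}

This is clear for $k=0$. For $k\ge1$, list the indices $l\in[i,i']$ with $k_l\ge k$. Say that two consecutive ones, $a<b$, form a gap if $b-a>2^k$. The gaps divide the list into runs. A run whose end indices differ by $\ell$ is crossed at level $k$ in at most $1+2^{1-k}\ell$ steps, by always taking the longest available step.

A gap is crossed by descending one level, using the induction hypothesis, and ascending again. Including the additive $1$ of the following run, this costs at most
$$4+2^{2-k}(b-a)+X_{k-1}(a,b)\le16\cdot2^{-k}(b-a-1)+X_{k-1}(a,b)=X_k(a,b).$$
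Summation proves \eqref{graph}.

Let $a_k$ be the first index $i$ with $k_i\ge k$. Since $k_l\le k$ for $l<a_{k+1}$, \eqref{graph} shows that
$$\operatorname{dist}\big((a_k,k),(a_{k+1},k+1)\big)\le2+18\sum_{a_k\le l<a_{k+1}}2^{-k_l}.$$
Climb in this way from $(0,0)$ to level $k^*$, and symmetrically from $(n,0)$. Then join the two endpoints by \eqref{graph} with $k=k^*$.
\end{proof}

\begin{proposition}\label{P5.1}
If $\rho$ is dyadic and $\rho<\inf\sigma$, then
$$|\mathfrak m(x,\rho)-\mathfrak m(y,\rho)|\le C\big(d_t(x,y)+\ln(2/\rho)\big).$$
\end{proposition}

\begin{proof}
Cut a path from $x$ to $y$ into arcs of length $\rho/8$, the last one possibly shorter. In each arc choose a point where $\sigma$ is largest. Together with $x$ and $y$, this gives points $y_0=x,\dots,y_n=y$ with $|y_{i+1}-y_i|\le\rho/4$. Write $\sigma(y_i)=2^{k_i+1}\rho$. Then
$$\sum_i2^{-k_i}\le16\int\frac{ds}\sigma+3,\qquad k^*\le\log_2(1/\rho).$$
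To the vertex $(i,k)$ of Lemma \ref{L5.3} assign the ball $B_{2^k\rho}(y_i)$, which is clear by \eqref{sigma}. Lemma \ref{L5.2} applies along every edge, and the result follows.
\end{proof}

\subsection{Proof of (ii)}
Suppose that $h$ is not $K$-confining. Then there are $x_*\in\Omega$ and $\ve>0$, with $G=B_\ve(x_*)\subset\Omega$, such that some $K$-curves start arbitrarily late, arbitrarily close to $x_*$, and leave $B_{2\ve}(x_*)$.

A $K$-curve remains a $K$-curve if it is shifted backward in time or stopped. So, for every large $j_0$, there is a $K$-curve $\xi$ with $\xi(t_{j_0})\in B_{\ve/4}(x_*)$ and $\xi(t_n)\notin B_{2\ve}(x_*)$ for some $n>j_0$. The points $x_j=\xi(t_j)$ satisfy $d_{t_j}(x_j,x_{j+1})\le Kt_j$.

Let $U$ be the solution in $G$ with boundary value $M=e^{t_n/(q-1)}$, extended by $M$ outside $G$. It is a positive supersolution of \eqref{eq} in $\R^N$. Put $\rho_j=2^{-t_j}$. By \eqref{sigmalow}, $\rho_j<\inf\sigma_{t_j}$ for large $j$. Let $m_j$ be the median of $\ln U$ on $B_{\rho_j/2}(x_j)$. Then $m_n=t_n/(q-1)$.

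The function $v=\min\{U,e^{t_j/(q-1)}\}$ is a supersolution of $-\Delta v+e^{t_j}hv=0$. Apply Proposition \ref{P5.1} with $\rho=\rho_{j+1}$ to pass from $x_{j+1}$ to $x_j$. Then apply Lemma \ref{L5.2} $t_j$ times to pass from radius $\rho_{j+1}$ to radius $\rho_j$. This yields
$$m_j\ge\min\Big\{m_{j+1},\frac{t_j}{q-1}\Big\}-C(K+1)t_j .$$

If $C(K+1)\le\frac1{2(q-1)}$, downward induction gives $m_j\ge t_{j-1}/(q-1)$ for $j_0\le j\le n$. Hence
$$\sup_{B_{\ve/2}(x_*)}U\ge e^{t_{j_0-1}/(q-1)}.$$
Since $j_0$ is arbitrarily large, the Keller--Osserman property fails. \qed

\end{document}
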